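\documentclass[aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\title{The inner electron controls double ionization in low-frequency bichromatic pulses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the classical one-dimensional helium atom in a laser pulse of frequency $\omega$ whose peak field is below saturation. Simulations with bichromatic pulses have suggested that the double ionization yield is regulated by the inner electron. We prove this for the full two-electron Hamiltonian as $\omega\to0$. Once the field has removed one electron and left the other below the barrier, the action of the latter is conserved through all recollisions. It ionizes if this action exceeds the separatrix action at the peak field, and stays bound otherwise. Apart from an arbitrarily narrow margin around the threshold, the initial conditions which violate this rule fill a volume $O(\omega^\gamma)$. Here $\gamma=1/3$ for nondegenerate waveforms, and $\gamma\ge1/11$ for every trapezoidal two-color pulse. No assumption is made on the chaotic motion of the neutral atom. For a given population of ions, the second ionization is therefore ordered by the peak field, which determines the best phase lag and relative amplitude.
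\end{abstract}
\maketitle

\section{Introduction}

An atom in an intense laser pulse can lose two electrons in two ways. The field may remove them independently, one after the other. It may also drive the first electron back to the ion, where a recollision frees the second~\cite{Cork93,Scha93}. The latter route produces the ``knee'' in the yield as a function of intensity~\cite{Fitt92,Walk94}, and classical models reproduce it~\cite{Ho05}.

Mauger, Chandre and Uzer~\cite{Maug09} described the classical dynamics in terms of a nearly free outer electron and an inner electron confined to a bound region of phase space. Kamor \emph{et al.}~\cite{Kamo11} added a second color. From simulations and reduced models, they concluded that the phase lag and the relative amplitude act on the yield mainly through the size of this bound region. Two-color control has since been studied in experiments~\cite{Manc16} and with quantum orbits~\cite{Hash24}. The closest work on the efficiency of recollisions is Refs.~\cite{Maug10,Maug10b}. There, a harmonically bound electron is kicked by a fast electron on a prescribed straight path. The exchanged action is found to scale as $\omega^2/E_0$, where $E_0$ is the field amplitude, and a smaller correlated yield is anticipated at low frequency. To our knowledge, none of these conclusions has been derived from the two-electron Hamiltonian.

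There are two obstacles to such a derivation. First, however low the frequency, some electrons return with almost no speed. These soft recollisions, known from photoelectron spectra~\cite{Kast12,Pisa16}, fall outside the fast-kick model. Second, the outer electron emerges from chaotic motion, so its distribution of release times is unknown and might favor such returns.

In this article we overcome both obstacles in the low-frequency limit. A soft return requires release within a time window much shorter than an atomic period, and Liouville's theorem bounds the volume that can leave the atom in such a window. This turns the main conclusion of Ref.~\cite{Kamo11} into a theorem, with an exact threshold and a power-law bound on the effect of recollisions.

We use the model of Ref.~\cite{Kamo11}, with soft Coulomb potentials~\cite{Java88} and atomic units:
\begin{equation}\label{eq:H}
H=\frac{p_x^2+p_y^2}{2}+V(x)+V(y)-\frac{V(x-y)}{2}+(x+y)E(\omega t),
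\qquad V(q)=-\frac{2}{\sqrt{1+q^2}}.
\end{equation}
We write $g=V'$. Its maximum, reached at $q=1/\sqrt2$, is the saturation field $F_c=4/(3\sqrt3)$. The field is a fixed continuous function of the phase $\tau=\omega t\in[0,T]$ and vanishes at both ends. We assume that $[0,T]$ splits into finitely many closed intervals on which $E$ is analytic and not constant, and that $F_{\max}=\max|E|<F_c$. The main example is
\begin{equation}\label{eq:pulse}
E(\tau)=E_0f(\tau)\left[\sin\tau+\alpha\sin(k\tau+\delta)\right],
\end{equation}
where $k\ge2$ is an integer and $f$ is a trapezoid with ramps of two cycles and a plateau of four. Then $F_{\max}=E_0M(\alpha,\delta)$, where $M$ is the maximum modulus of the bracket.

In Sec.~\ref{sec:stat} we state the result and draw its consequences for ensembles of trajectories. In Sec.~\ref{sec:dyn} we prove it.

\section{Statistical analysis}\label{sec:stat}

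Consider first one electron in a frozen field of strength $F=|E|$, and let $u$ be its coordinate along the laser force. For $0<F<F_c$ the potential $U(u)=V(u)-Fu$ has a well and a barrier. The top $u_b$ of the barrier is the larger root of $g(u)=F$. An orbit in the well has an action, equal to its enclosed area divided by $2\pi$. The action of the separatrix is
\begin{equation}\label{eq:Ab}
A_b(F)=\frac1\pi\int_{u_t}^{u_b}\sqrt{2\left[U(u_b)-U(u)\right]}\,du,
\end{equation}
where $u_t<u_b$ solves $U(u_t)=U(u_b)$. The $F$-derivative of the bracket is $u-u_b<0$, so $A_b$ is strictly decreasing. It diverges as $F\to0$ because of the Coulomb tail, and we set $A_b(0)=\infty$.

We now return to Hamiltonian~(\ref{eq:H}) and fix $\epsilon,d,R>0$. Both electrons start at distances less than $d/\omega^2$, a fixed fraction of the quiver radius. Let $t_1=\tau_1/\omega$ be the first time at which one of them, labeled $x$, reaches this distance. We say that the trajectory \emph{forms an ion of action $A$} if at that time the other electron is in the well with action $A$, and
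\begin{equation}\label{eq:ion}
|E(\tau_1)|\ge\epsilon,\qquad A\le A_b(|E(\tau_1)|)-\epsilon .
\end{equation}
This is the usual first step of double ionization: the field removes one electron and leaves the other below the barrier. The \emph{second ionization} occurs at the first later time $t_2=\tau_2/\omega$, if there is one, at which $|y|=R$. We define the critical action
\begin{equation}
A_m=\min_{\tau\ge\tau_1}A_b(|E(\tau)|).
\end{equation}
For the pulse~(\ref{eq:pulse}), $A_m=A_b(E_0M)$ whenever the ion is formed before the last cycle of the plateau.

A free electron released at rest from the origin at phase $s$ follows
\begin{equation}\label{eq:free}
X_s(t)=\omega^{-2}\xi_s(\omega t),\qquad \xi_s(\tau)=-\int_s^\tau(\tau-\tau')E(\tau')\,d\tau'.
\end{equation}
We call $s<\tau$ a \emph{soft pair} if $E(s)\ne0$ and $\xi_s(\tau)=\xi_s'(\tau)=0$. Let $m$ be the largest order to which $E$ vanishes, on either side, at the return phase of a soft pair, and put
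\[
\gamma=\frac1{2m+3}.
\]
Thus $\gamma=1/3$ unless a soft return falls exactly on a zero of the field. The bracket in Eq.~(\ref{eq:pulse}) solves a linear differential equation of order four, so its zeros have order at most three. The envelope adds at most one, so $\gamma\ge1/11$ for all these pulses.

\begin{theorem}
For every pulse and every $\epsilon>0$ there are $d_0,R_0>0$ and a finite set $S$ of phases with the following property. Fix $d\le d_0$, $R\ge R_0$ and $\epsilon'>0$. For small $\omega$, outside a set of initial conditions of volume at most $C\omega^\gamma$, every trajectory which forms an ion of action $A$ satisfies the following.
\begin{enumerate}
\item[(a)] The action of the inner electron stays within $C\omega^\gamma$ of $A$ until $A_b(|E|)$ first falls to $A+\epsilon/2$. In particular, if $A\le A_m-\epsilon$, this electron never leaves the well and ends the pulse with negative energy.
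\item[(b)] If $A\ge A_m+\epsilon$, the second ionization occurs, and $\bigl|A_b(|E(\tau_2)|)-A\bigr|\le\epsilon$.
\item[(c)] If in case (b) the phase $\tau_2$ is at distance at least $\epsilon'$ from $S$, both electrons end the pulse with positive energy.
\end{enumerate}
\end{theorem}

The energy of an electron means $p^2/2+V$, as in Ref.~\cite{Kamo11}. Throughout, $c$ and $C$ are positive constants which may depend on the pulse and on the fixed parameters, but not on $\omega$ or on the trajectory.

Take any initial ensemble with density at most $\rho$, and let $P_2$ be the probability that an ion is formed and then ionized. The theorem gives
\begin{equation}\label{eq:yield}
\mathbb P(\text{ion},\,A\ge A_m+\epsilon)-C\rho\,\omega^\gamma\le P_2\le
\mathbb P(\text{ion},\,A>A_m-\epsilon)+C\rho\,\omega^\gamma .
\end{equation}
In particular, recollisions ionize an inner electron with $A\le A_m-\epsilon$ with probability $O(\omega^\gamma)$. This applies to a thin shell around the ground state energy $-2.24$. The density of states is bounded below there. By Markov's inequality, the same statements therefore hold for the microcanonical ensembles in the shell, with error $\omega^{\gamma/2}$, except for a set of energies of measure $O(\omega^{\gamma/2})$.

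Reference~\cite{Kamo11} estimates $A_m$ by evaluating the field-free action at the energy of the barrier. That estimate vanishes when the barrier top reaches $-2$, at $F\approx0.60$, and is negative beyond. The exact limiting threshold~(\ref{eq:Ab}) stays positive up to $F_c\approx0.77$.

\subsection{Varying the phase lag $\delta$}

Suppose two pulses coincide up to a phase $\tau_0$ and reach their peak fields $F_1<F_2$ afterwards. They produce the same ions before $\tau_0$. Choose $2\epsilon<A_b(F_1)-A_b(F_2)$. By (a), an ion which the first pulse ionizes has $A>A_b(F_1)-\epsilon$. By (b), the second pulse ionizes it too. For these ions,
\begin{equation}\label{eq:order}
P_2^{(1)}\le P_2^{(2)}+C\rho\,\omega^\gamma,
\end{equation}
where $\gamma$ is the smaller of the two exponents. This holds whatever the distribution of $A$ and the return energies. It applies, for instance, when the second color is switched on after $\tau_0$ and the peak is reached on the plateau.

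For $k=3$, $\alpha>0$ and $0\le\delta\le2\pi$, put $\beta=|\delta-\pi|$. The substitution $\tau=\pi/2+\phi$ gives $M=\max_\phi[\cos\phi+\alpha\cos(3\phi+\beta)]$. Reduce $\phi$ and $\psi=3\phi+\beta$ to $[-\pi,\pi]$. Then $3|\phi|+|\psi|\ge\beta$, and shrinking $|\phi|$ and $|\psi|$ increases the cosines. Conversely, every pair of moduli with $3|\phi|+|\psi|=\beta$ is realized. Hence
\[
M=\max\{\cos\phi+\alpha\cos\psi:\ \phi,\psi\ge0,\ 3\phi+\psi=\beta\},
\]
which decreases strictly with $\beta$. The threshold is thus lowest at $\delta=\pi$ and symmetric about it. The asymmetry of the return energy, to which Ref.~\cite{Kamo11} attributes a small shift of the maximum yield, drops out in the limit.

\subsection{Varying the relative amplitude $\alpha$}

At $\delta=\pi$ we have $M=1+\alpha$. At fixed intensity $I_0\propto E_0^2(1+\alpha^2)$, the peak field is proportional to $(1+\alpha)/\sqrt{1+\alpha^2}$, which increases on $[0,1]$. By Eq.~(\ref{eq:order}), equal amplitudes are optimal as long as the peak stays below $F_c$.

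To summarize, for a given population of ions at low frequency:
\begin{enumerate}
\item Recollisions change the outcome with probability $O(\omega^\gamma)$, away from the threshold.
\item The waveform sets the threshold only through its peak field.
\item For $k=3$, the second ionization is favored by moving $\delta$ toward $\pi$, and then $\alpha$ toward $1$.
\end{enumerate}

\section{Nonlinear dynamical analysis}\label{sec:dyn}

We compare the true motion with the reduced models of Ref.~\cite{Maug09}. We show that the outer electron follows Eq.~(\ref{eq:free}) and, with few exceptions, never returns slowly. We then follow the inner electron up to the separatrix. The flow of Hamiltonian~(\ref{eq:H}) preserves volume, so each exceptional set can be measured at any convenient fixed time.

\subsection{Effective models}

The equations of motion are
\[
\ddot x=-E-g(x)+\tfrac12g(x-y),\qquad \ddot y=-E-g(y)-\tfrac12g(x-y).
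\]
All accelerations are bounded. While $|y|\le R$ we also have $|g(x)|+|g(x-y)|\le C/(1+x^2)$. The errors of both reduced models over a time interval are therefore controlled by
\[
\mathcal I=\int\frac{dt}{1+x^2}.
\]

For $\zeta>0$, let $\mathcal K_\zeta$ be the set of points $(y,p_y,E)$, with $|E|\le F_{\max}$, which lie in the well and have action at most $\min\{A_b(|E|)-\zeta,\,A_b(\epsilon)\}$. These sets are compact and lie in a common bounded region. We choose $R_0>2/\epsilon$ so that $|y|<R_0$ on all of them, and so that $|g(y)|\le\epsilon/4$ for $|y|\ge R_0/2$. The first lemma is the standard adiabatic estimate~\cite{AKN}, with an added force.

\begin{lemma}\label{lem:ad}
While $(y,p_y,E)$ stays in $\mathcal K_\zeta$, the action changes by at most $C_\zeta(\omega+\mathcal I)$.
\end{lemma}

\begin{proof}
The action $\mathcal A$ and the frozen period $\mathcal T$ are smooth functions of $(y,p_y,E)$ in the well, including at its nondegenerate minimum. With $\chi=-g(x-y)/2$,
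\[
\dot{\mathcal A}=\chi\,\partial_{p_y}\mathcal A+\omega E'B,\qquad
B=\partial_E\mathcal A=\frac{\mathcal T}{2\pi}\,(y-\langle y\rangle),
\]
where $\langle y\rangle$ is the time average over the frozen orbit. The first term contributes $O(\mathcal I)$. Let $\Phi^t$ be the frozen flow and $G=\mathcal T^{-1}\int_0^{\mathcal T}t\,B\circ\Phi^t\,dt$. Since $\langle B\rangle=0$, the derivative of $G$ along $\Phi^t$ is $B$. Along the true motion, therefore,
\[
B=\dot G-\chi\,\partial_{p_y}G-\omega E'\partial_EG.
\]
We insert this and integrate $\omega E'\dot G$ by parts. As $E'$ has bounded variation, the second term contributes $O(\omega+\omega\mathcal I)$.
\end{proof}

\subsection{Dynamics of the outer electron}

We first trace the outer electron backward from $t_1$. This avoids any analysis of the neutral atom.

\begin{lemma}\label{lem:rel}
If $d\le d_0$, every ion has a release phase $s$, with $|E(s)|\ge\epsilon/2$ and $\tau_1-s\ge c$, such that for $s/\omega+C\le t\le t_1$ the point $(y,p_y)$ is bounded and
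\begin{equation}\label{eq:rel}
|x-X_s|\le C,\qquad |p_x-\dot X_s|\le C\,(t-s/\omega)^{-3}.
\end{equation}
\end{lemma}

\begin{proof}
By Eq.~(\ref{eq:ion}) and uniform continuity, there is $\sigma>0$, depending only on the pulse and $\epsilon$, such that $|E|\ge\epsilon/2$ and $A_b(|E|)\ge A+\epsilon/2$ on $[\tau_1-2\sigma,\tau_1]$. By parity we may assume $E<0$ there. For a large constant $K$, let $\mathcal N=\{|x|\le K^2,\ |p_x|\le K\}$. Go backward from $t_1$ as long as $t\ge t_1-\sigma/\omega$, the outer electron avoids $\mathcal N$, and the inner action is within $\epsilon/4$ of $A$.

On this interval $\ddot x\ge\epsilon/4$ wherever $|x|\ge K^2$. During a stay in $x\ge K^2$ we have $x\ge K^2+\epsilon\Delta^2/8$, where $\Delta$ is the time from the minimum of $x$. During a stay in $x\le-K^2$ the same bound holds for $|x|$, with $\Delta$ the time from the nearer endpoint. Each stay thus contributes $O(K^{-3})$ to $\mathcal I$. The zone $|x|\le K^2$ is crossed at speed above $K$, and each crossing contributes at most $\pi/K$. After a crossing in the positive direction the electron cannot come back, so there are at most two crossings. Hence $\mathcal I\le C/K$, with $C$ independent of $K$. We fix $K$ so large that Lemma~\ref{lem:ad} keeps the action within $\epsilon/8$ of $A$. The condition on the action then never stops the trace.

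If the trace lasted the whole time $\sigma/\omega$, the second difference of $x$ with step $\sigma/2\omega$ would be at least $\epsilon\sigma^2/(8\omega^2)-C/\omega$. By the definition of $t_1$ it is at most $4d/\omega^2$. With $d_0=\epsilon\sigma^2/40$ this is impossible, so the trace meets $\mathcal N$ at some time $t_0$.

On $[t_0,t_1]$ we have $p_x\ge\epsilon(t-t_0)/2-C$, and hence $1+|x|\ge c(1+t-t_0)^2$. The Coulomb forces on $x$ are thus $O((1+t-t_0)^{-4})$. Let $X$ be the free trajectory with the same position and velocity as $x$ at $t_1$. Integrating backward gives $|p_x-\dot X|\le C(1+t-t_0)^{-3}$ and $|x-X|\le C$. In particular $X$ and $\dot X$ are bounded at $t_0$. Since $\ddot X\ge\epsilon/2$, the velocity $\dot X$ vanishes at a time $s/\omega=t_0+O(1)$, and $X-X_s$ is a bounded constant. Finally, $t_1-t_0\ge c/\omega$ because $|x(t_1)|=d/\omega^2$ and the acceleration is bounded.
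\end{proof}

The next lemma shows that a nearly soft return fixes the release phase very precisely.

\begin{lemma}\label{lem:soft}
There are finitely many soft pairs $(s^*,\tau^*)$ with $|E(s^*)|\ge\epsilon/2$. Suppose $|E(s)|\ge\epsilon/2$ and $\tau-s\ge c$. If $|\xi_s(\tau)|+|\xi_s'(\tau)|$ is small, then $(s,\tau)$ is close to one of these pairs, and
\begin{equation}\label{eq:soft}
|s-s^*|\le C\left(|\xi_s(\tau)|+|\xi_s'(\tau)|^{1+\theta}\right),\qquad\theta=\frac1{m+1}.
\end{equation}
\end{lemma}

\begin{proof}
Near such a pair, Eq.~(\ref{eq:free}) gives
\[
|\xi_s-\xi_{s^*}|=\Bigl|\int_{s^*}^s(\tau-\tau')E(\tau')\,d\tau'\Bigr|\ge c|s-s^*|,
\qquad|\xi_s'-\xi_{s^*}'|\le C|s-s^*|.
\]
The function $\xi_{s^*}''=-E$ vanishes to order at most $m$ at $\tau^*$, so $|\xi_{s^*}|\le C|\xi_{s^*}'|^{1+\theta}$ near $\tau^*$. Therefore
\[
c|s-s^*|\le|\xi_s|+C\left(|\xi_s'|+|s-s^*|\right)^{1+\theta},
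\]
which gives Eq.~(\ref{eq:soft}) in a neighborhood of the pair. Any other soft pair in this neighborhood has $s=s^*$, and the zeros of $\xi_{s^*}'$ are isolated. So soft pairs are isolated. The condition $|E(s^*)|\ge\epsilon/2$ also keeps $\tau^*-s^*$ away from zero. Compactness gives the remaining assertions.
\end{proof}

Let $S$ consist of both phases of each of these pairs, together with the zero-drift phases, defined by $\xi_s'(T)=0$ and $|E(s)|\ge\epsilon/4$. The latter are finite in number because $\partial_s\xi_s'(T)=E(s)$. We fix a large constant $\Lambda$ and \emph{discard the ions whose release phase lies within $\Lambda\omega^{1+\gamma}$ of $S$}.

\begin{lemma}\label{lem:imp}
The discarded ions occupy a volume $O(\omega^\gamma)$. For all other ions, from $t_1$ until $t_2$ (or until the end of the pulse if there is no second ionization),
\begin{equation}\label{eq:imp}
\mathcal I\le C\omega^\gamma,\qquad|p_x-\dot X_s|\le C\omega^\gamma,\qquad|x-X_s|\le C\omega^{\gamma-1}.
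\end{equation}
\end{lemma}

\begin{proof}
Suppose $|s-s^*|\le\Lambda\omega^{1+\gamma}$ with $s^*\in S$, and consider the fixed time $t^*=s^*/\omega+\omega^{-\gamma}$. By Eq.~(\ref{eq:free}), at that time $|X_s-X_{s^*}|\le C$ and $|\dot X_s-\dot X_{s^*}|\le C\omega^\gamma$. Lemma~\ref{lem:rel} then places the trajectory in the set
\[
|x-X_{s^*}(t^*)|\le C,\qquad|p_x-\dot X_{s^*}(t^*)|\le C\omega^\gamma,\qquad|y|+|p_y|\le C.
\]
This set has volume $O(\omega^\gamma)$, and Liouville's theorem gives the first claim.

Call an encounter \emph{slow} if $|x|\le\omega^{-2/3}$ and $|p_x|\le\omega^{-\gamma}$. We first prove Eq.~(\ref{eq:imp}) up to the first slow encounter after $t_1$. The region $|x|>\omega^{-2/3}$ contributes at most $T\omega^{1/3}\le T\omega^\gamma$ to $\mathcal I$. The remaining time consists of crossings of $|x|\le\omega^{-2/3}$ in alternating directions, each contributing at most $\pi\omega^\gamma$. Let $N$ be the number of zeros of $E$. During the first $N+3$ crossings $|p_x-\dot X_s|\le C\omega^\gamma$, so $\xi_s'$ has the sign of $p_x$ in each of them. If that many crossings occurred, $\xi_s'$ would have $N+2$ zeros, and by Rolle's theorem $E$ would have $N+1$. The number of crossings is therefore bounded. Equation~(\ref{eq:imp}) follows, with constants independent of $\Lambda$.

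At a first slow encounter, Eq.~(\ref{eq:imp}) would give $|\xi_s|\le C\omega^{1+\gamma}$ and $|\xi_s'|\le C\omega^{1-\gamma}$. Our choice of $\gamma$ means that $(1-\gamma)(1+\theta)=1+\gamma$. Lemma~\ref{lem:soft} would then put $s$ within $C\omega^{1+\gamma}$ of $S$. For large $\Lambda$ such ions have been discarded, so no slow encounter occurs.
\end{proof}

\subsection{Dynamics of the inner electron}

Lemma~\ref{lem:ad} fails at the separatrix, and a trajectory could avoid ionization by lingering on top of the barrier. We show that this is rare. Counting rounds near a separatrix is a standard device in the theory of separatrix crossing~\cite{Neis17}. We give a direct argument because our electron is coupled to a second one, and its own distribution need not have a bounded density.

Given $c_1>0$, call a phase interval $J\subset[\tau_1,T]$ \emph{clear} if it has length at least $c_1$, it precedes any second ionization, and on it
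\[
E\text{ is analytic},\qquad|E|\ge\epsilon,\qquad|E'|\ge c_1,\qquad|x|\ge c_1/\omega^2.
\]

\begin{lemma}\label{lem:sep}
For each $c_1>0$ there is $\zeta>0$ with the following property. Consider the ions, not already discarded, for which there is a clear interval on which the inner electron is never in the well with action at most $A_b(|E|)-\zeta$. They occupy a volume $O(\omega)$.
\end{lemma}

\begin{proof}
By time reversal we may assume that $F=|E|$ increases on $J$. Let $u$ be the inner coordinate along the laser force and $q=u-u_b(F)$. The outer electron exerts a force $O(\omega^4)$, and $\ddot u_b=O(\omega^2)$. Fix $r>0$ so that $u_b(F_{\max})-r>1/\sqrt2$. Wherever $q\ge-r$, the mean value theorem gives
\[
\ddot q=\mu(t)\,q+O(\omega^2),\qquad\lambda^2\le\mu(t)\le C,
\]
with a constant $\lambda>0$. If $q\ge-r$ on an interval $[t_-,t_+]$ of length at least one, the maximum principle gives
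\begin{equation}\label{eq:hyp}
|q|+|\dot q|\le C\left(e^{-\lambda(t-t_-)}+e^{-\lambda(t_+-t)}+\omega^2\right).
\end{equation}
The bound on $\dot q$ follows from those on $q$ and $\ddot q$. The maximum principle, applied where $q>0$, also gives $q\le C\omega^2$ on the middle half $J'$ of $J$.

Let $w=\dot u^2/2+U(u)-U(u_b)$ be the energy measured from the barrier top. Since the frozen period is bounded below, the hypothesis gives $w\ge-C\zeta$ on $J'$. Moreover,
\begin{equation}\label{eq:w}
\dot w=-\dot F\,q+O(\omega^4)\ge-C\omega^3,
\end{equation}
so $w$ can decrease by at most $C\omega^2$ over $J'$.

Divide $J'$ into \emph{visits}, where $q\ge-r$, and \emph{rounds}, where $q<-r$. Call them complete if they touch neither end of $J'$. For small $\zeta$, the frozen orbits with $w\ge-C\zeta$ cross $q=-r$ at speed at least $c$ and spend a bounded time in $q<-r$. By continuous dependence, every round lasts at most $C$ and every complete round lasts at least $c$. By Eq.~(\ref{eq:w}), each complete round raises $w$ by at least $c\omega$.

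In a complete visit $\dot q$ vanishes at some time. There $\dot u=O(\omega)$ and $U(u)\le U(u_b)$, so $w\le C\omega^2$. Number the visits backward, giving $j=0$ to the last complete one. During visit $j\ge1$ we then have $w\le-cj\omega$, which forces $j\le C\zeta/\omega$. If this visit lasts $D_j\ge1$, Eq.~(\ref{eq:hyp}) at its midpoint gives $|w|\le C(e^{-\lambda D_j}+\omega^2)$. Hence $D_j\le C\ln(C/j\omega)$. These visits and all the rounds together last at most
\[
C+\sum_{1\le j\le C\zeta/\omega}C\ln\frac{C}{j\omega}\le C+\frac{C\zeta\ln(C/\zeta)}{\omega},
\]
with constants independent of $\zeta$. We choose $\zeta$ so that this is less than half the duration of $J'$.

At most two visits remain, and there are also at most two in all if none is complete. One visit therefore covers at least a fifth of $J'$. Its middle third contains a point of the fixed finite grid of phases with spacing $c_1/100$. At that phase, Eq.~(\ref{eq:hyp}) confines $(u,\dot u)$ to a prescribed set of area $O(\omega^4)$. By Eq.~(\ref{eq:imp}), $|x|\le C\omega^{-2}$ and $|p_x|\le C\omega^{-1}$. Each grid point thus accounts for a volume $O(\omega)$.
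\end{proof}

\subsection{Double ionization probability}

We now prove the theorem for the ions which have not been discarded.

\emph{Proof of (a).} As long as $A_b(|E|)\ge A+\epsilon/2$ and the action is within $\epsilon/4$ of $A$, the inner electron lies in $\mathcal K_{\epsilon/4}$. By Lemmas~\ref{lem:ad} and~\ref{lem:imp}, its action is then within $C\omega^\gamma$ of $A$, so the second condition cannot fail first. If $A\le A_m-\epsilon$, this continues until $\tau=T$. There $E=0$, and an orbit in the well has negative energy.

\emph{Proof of (b).} Starting from a given phase and moving forward or backward, call a phase a \emph{record} if $|E|$ equals its running maximum there. Suppose that, between $\tau_1$ and any second ionization, this maximum grows by at least $c$ through values above $\epsilon$. Then these records contain a clear interval, with a uniform $c_1$. Indeed, they form a bounded number of intervals, and one has length at least $c$ because $E$ is Lipschitz. We remove from it small neighborhoods of the finitely many junctions and critical points of $E$. On what remains $|\xi_s''|\ge\epsilon$, so $|\xi_s|\ge c$ on a subinterval of length at least $c$. There $|x|\ge c/\omega^2$ by Eq.~(\ref{eq:imp}). We take the corresponding $\zeta$ and also discard the ions of Lemma~\ref{lem:sep}.

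Since $A\ge A_m+\epsilon$, there is a first phase after $\tau_1$ at which $A_b(|E|)=A-\epsilon$. Suppose the second ionization has not occurred by then. Among the records counted from $\tau_1$, take a clear interval on which $A-\epsilon\le A_b\le A$. At any phase of this interval put $a=A_b(|E|)$. Then $A_b\ge a$ at all earlier phases since $\tau_1$. If the action were at most $a-\zeta$ at this phase, Lemmas~\ref{lem:ad} and~\ref{lem:imp}, applied backward in $\mathcal K_{\zeta/2}$, would give $A\le a-\zeta/2$. This is false, so the ion is one of those discarded in Lemma~\ref{lem:sep}. For the others the second ionization occurs, with $A_b(|E(\tau_2)|)\ge A-\epsilon$.

Suppose next that $A_b(|E(\tau_2)|)>A+\epsilon$. By (a), $A_b$ has fallen to $A+\epsilon/2$ at some earlier phase. Among the records counted backward from $\tau_2$, take a clear interval on which $A+\epsilon/2\le A_b\le A+\epsilon$. The field there is at least $\epsilon$ by Eq.~(\ref{eq:ion}). If the action were at most $A_b-\zeta$ at a phase of this interval, the same two lemmas would keep the electron in $\mathcal K_{\zeta/2}$ until $\tau_2$. This contradicts $|y(t_2)|=R$, so this ion too has been discarded.

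\emph{Proof of (c).} By (b) and Eq.~(\ref{eq:ion}), $|E(\tau_2)|\ge\epsilon$. Also $p_y(t_2)$ is bounded, because $y$ and $\ddot y$ are bounded before $t_2$. Consider the times after $t_2$ up to which $p_x$ and $p_y$ have stayed within $\omega^{-1/2}$ of $\dot X_s$ and $\dot X_{\tau_2}$, respectively. We show that these bounds improve, so that they hold until the end of the pulse.

The function $\xi_s-\xi_{\tau_2}$ is affine. Since $\tau_2$ is away from $S$, Lemma~\ref{lem:soft} shows that its value or its slope at $\tau_2$ has modulus at least $c$. The electrons therefore either stay $c/\omega^2$ apart or have relative speed at least $c/\omega$. The momentum they exchange is $O(\omega)$. With this extra term, the proof of Lemma~\ref{lem:imp} continues to apply to $x$. It has no slow encounter, and $|p_x-\dot X_s|\le C\omega^\gamma$.

If $y(t_2)$ is on the downfield side, the inner electron accelerates outward, by the choice of $R_0$. If it is on the upfield side, its energy in the field is at least $\epsilon R-2>0$. This is above the barrier, so it reaches the downfield side in bounded time. In both cases it recedes quadratically in time during a fixed phase interval, and receives an impulse $O(1)$ from the nucleus. After that interval, $|\xi_{\tau_2}|+|\xi_{\tau_2}'|\ge c$ by Lemma~\ref{lem:soft}. It then passes the nucleus a bounded number of times, at speeds at least $c/\omega$. Hence $|p_y-\dot X_{\tau_2}|\le C$, and both bounds have improved.

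At the end of the pulse $|p_y|\ge c/\omega$, because $\tau_2$ is away from the zero-drift phases. So this electron has positive energy. The phase $s$ is at least $\Lambda\omega^{1+\gamma}$ from the zero-drift phases, so $|p_x|\ge(c\Lambda-C)\omega^\gamma\ge3\omega^\gamma$ for large $\Lambda$. As there is no slow encounter, either $|p_x|>\omega^{-\gamma}$ or $|V(x)|\le2\omega^{2/3}\le2\omega^{2\gamma}$. In both cases the outer electron has positive energy as well.

The discarded sets have total volume $O(\omega^\gamma)$, which completes the proof. \hfill$\square$

\section{Conclusion}

At low frequency and below saturation, the second ionization of classical helium is decided by comparing two numbers: the action left to the inner electron by the first ionization, and the separatrix action at the peak field. Fast recollisions barely change the action, and slow ones are rare for every ensemble of bounded density. This establishes, for the full Hamiltonian and a broad class of waveforms, the inner-electron control proposed in Ref.~\cite{Kamo11}.

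The result has limits. It is asymptotic, with constants that we have not evaluated, so it makes no numerical prediction for the knee at 780~nm. We do not claim that the exponent $\gamma$ is optimal. We neither treat nor estimate the probability of first ionizations which violate Eq.~(\ref{eq:ion}), namely those occurring near a zero of the field or leaving the second electron near or above the barrier. Finally, the distribution of $A$ is set by the chaotic motion during the leading edge of the pulse. When both colors are present from the start, it may itself depend on $\alpha$ and $\delta$. Equation~(\ref{eq:yield}) reduces the second ionization probability to this distribution, and determining it remains open.

\end{document}
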